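\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title{A short proof of exact recovery from generative priors\\ with sigmoid output}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Scott, Plan and Y{\i}lmaz on exact recovery, from Gaussian measurements, of the unsaturated signals of a piecewise-linear network with sigmoid output. The hypotheses, sample complexity and error bound are unchanged. The proof needs no piecewise-linear approximation of the sigmoid. A difference of outputs is a difference of pre-activations multiplied by a diagonal matrix of slopes, and it suffices to evaluate that matrix on a net. Separately, we show that the restriction to unsaturated signals can be dropped if a term $k\log(n/k)$ in the sample complexity is raised to $k\log n$, where $k$ is the least width and $n$ the output dimension.
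\end{abstract}

\section{Introduction}

In generative compressed sensing, a signal $x_0\in\mathbb R^n$ is modeled by the range of a network $G\colon\mathbb R^k\to\mathbb R^n$, and is estimated from $y=Ax_0+\xi\in\mathbb R^m$ by least squares over that range. The estimate is accurate when $A$ roughly preserves the lengths of the \emph{chords} $G(z)-G(z')$. For it to be exact in the absence of noise, arbitrarily short chords must be controlled too.

If $G$ is piecewise linear, its chords lie in finitely many low-dimensional subspaces, and a union bound handles a Gaussian $A$ \cite{bora,naderi}. If $G$ ends in the sigmoid $\sigma(t)=1/(1+e^{-t})$, its range is curved. Bora et al.~\cite{bora} treat this case with a net on the inputs, and Gajjar and Musco~\cite{gajjar} with a uniform approximation of $\sigma$. Both arguments leave an additive error. Scott, Plan and Y{\i}lmaz~\cite{spy} removed that error for signals whose entries stay away from $0$ and $1$. For ReLU networks their theorem reads as follows.

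\begin{theorem}[ReLU case of Theorem~\ref{thm:main}]\label{thm:relu}
Let $G$ have ReLU hidden activations, sigmoid output, and widths $k=k_0,k_1,\dots,k_d=n$, all at least $k$. Assume that $K:=(k_1\cdots k_d)^{1/d}\ge ek$. Fix $\delta\in(0,\frac12]$, and draw $A\in\mathbb R^{m\times n}$ with independent $N(0,1/m)$ entries, where
\[
m\ge Ck\Big(d\log\frac Kk+\log\Big(1+\log\frac1\delta\Big)\Big).
\]
With probability at least $1-3e^{-m/256}$, the bound
\[
\|\hat x-x_0\|_2\le4\|\xi\|_2+2\sqrt\varepsilon
\]
holds for all $x_0\in\range(G)\cap[\delta,1-\delta]^n$, $\xi\in\mathbb R^m$ and $\varepsilon\ge0$, and all $\hat x\in\range(G)$ that minimize $\|Ax-(Ax_0+\xi)\|_2^2$ over $\range(G)$ to within $\varepsilon$.
\end{theorem}

Throughout, $C$ is an absolute constant whose value may change. We prove the general result, \cite[Theorem~3.7]{spy}, as Theorem~\ref{thm:main}, and deduce the case above in the appendix.

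The proof in \cite{spy} rests on a piecewise-linear substitute for $\sigma$. It builds an interpolant whose increments match those of $\sigma$ in relative error, extends it to the tails with a second error analysis, and bounds the complexity of the resulting network \cite[Lemmas~3.3, 3.4 and~3.6]{spy}. We replace this construction with the identity
\[
\sigma(u)-\sigma(v)=D(u,v)\,(u-v),
\]
where $D(u,v)$ is the diagonal matrix of mean slopes of $\sigma$. We move $u$ and $v$ to points of a sup-norm net \emph{inside $D$ only}. The factor $u-v$ is untouched, so the error is relative, however short the chord. That factor lies in one of a few subspaces, and a fixed matrix maps a subspace to a subspace. The net only has to cover low-dimensional sections of a cube whose side grows like $\log(1/\delta)$, which explains the double logarithm. The whole treatment of the sigmoid is Lemma~\ref{lem:chords}, and the only result we quote is the standard bound on the singular values of a Gaussian matrix.

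Several ingredients are borrowed. From \cite{spy} we keep the count of pieces from the narrowest layer, the cutoff of the tails, and the use of $\|A\|_{\mathrm{op}}$ to absorb a relative error, which also appears in \cite{gajjar}. The bound $|(\log\sigma')'|\le1$ serves in \cite{spy} to count interpolation nodes. Its use to control mean slopes is familiar from logistic regression and bandits \cite{bach,faury}. Dirksen~\cite{dirksen} embeds general infinite unions of subspaces by covering their index set. The final passage from an isometry to an error bound follows \cite{bora}.

\section{The range of a piecewise-linear network}

We use the network model of \cite{spy}, which allows biases and activations that do not act entrywise.

\begin{definition}
A \emph{hyperplane cover} of a continuous map $\phi\colon\mathbb R^s\to\mathbb R^s$ is a finite family of affine hyperplanes such that $\phi$ is affine on every \emph{cell}, meaning every connected component of the complement of their union. A \emph{piecewise-linear network} of depth $d$ and widths $k_0,\dots,k_d\ge1$ is a map
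\[
F=\phi_d\circ A_d\circ\dots\circ\phi_1\circ A_1,
\]
where $A_j\colon\mathbb R^{k_{j-1}}\to\mathbb R^{k_j}$ is affine and $\phi_j$ is continuous with a cover of $M_j$ hyperplanes. The \emph{bottleneck} $b\in\{0,\dots,d\}$ is the last index of least width. We write $r:=k_b$.
\end{definition}

The \emph{sign classes} of affine functions $\ell_1,\dots,\ell_M$ are the nonempty level sets of the map $x\mapsto(\operatorname{sign}\ell_i(x))_i\in\{-,0,+\}^M$. They are convex. Unlike cells, they partition the whole space, so points on a hyperplane need no separate treatment. We count them by the classical recurrence for arrangements (compare \cite[Section~6.1]{matousek}).

\begin{lemma}\label{lem:signs}
For $r\ge1$, any $M$ affine functions on an affine space of dimension at most $r$ have at most $(1+M/r)^{3r}$ sign classes.
\end{lemma}

\begin{proof}
Let $f(M,s)$ be the largest number of classes in dimension at most $s$, so that $f(0,s)=f(M,0)=1$. If $\ell_M$ is constant, it splits no class of $\ell_1,\dots,\ell_{M-1}$. Otherwise it splits only classes that meet the hyperplane $\{\ell_M=0\}$, each into at most three. Hence
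\[
f(M,s)\le f(M-1,s)+2f(M-1,s-1),
\]
and by induction $f(M,s)\le t^s(1+2/t)^M\le t^se^{2M/t}$ for every $t\ge1$. Take $s=r$ and $t=1+M/r$, for which $2M/t=2r(1-1/t)\le2r\log t$.
\end{proof}

\begin{proposition}\label{prop:cover}
The range of a piecewise-linear network is covered by at most $\prod_{j=b+1}^d(1+M_j/r)^{3r}$ affine subspaces of dimension at most $r$.
\end{proposition}

\begin{proof}
Write the hyperplanes covering $\phi_j$ as $\{\ell_i=0\}$. Every point lies in the closure of a cell, and $\phi_j$ is affine on that closure by continuity. The closure is defined by inequalities $\pm\ell_i\ge0$, so it contains the whole sign class of the point. Thus $\phi_j$ is affine on each sign class.

Let $E\subseteq\mathbb R^{k_{j-1}}$ be an affine subspace of dimension at most $r$. By Lemma~\ref{lem:signs} for the functions $\ell_i\circ A_j$ on $E$, the image $\phi_j(A_j(E))$ is covered by at most $(1+M_j/r)^{3r}$ affine subspaces of dimension at most $r$. Start from $E=\mathbb R^{k_b}$, which contains all values at layer $b$, and apply this for $j=b+1,\dots,d$.
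\end{proof}

\section{Sigmoid output activation}\label{sec:sigmoid}

Let $H$ be a piecewise-linear network of depth $d-1$, let $A_d\colon\mathbb R^{k_{d-1}}\to\mathbb R^n$ be affine, and let $\delta\in(0,\frac12]$. With $\sigma$ acting entrywise, set
\[
G:=\sigma\circ A_d\circ H,\qquad S_\delta:=\range(G)\cap[\delta,1-\delta]^n .
\]
From now on $b$ and $r=k_b$ refer to the widths $k_0,\dots,k_{d-1},k_d:=n$. In particular, $r\le n$.

\subsection{Slopes of the sigmoid}

For $u,v\in\mathbb R^n$, the fundamental theorem of calculus gives
\begin{equation}\label{eq:slope}
\sigma(u)-\sigma(v)=D(u,v)(u-v),\qquad D(u,v):=\diag\int_0^1\sigma'\big(tu+(1-t)v\big)\,dt .
\end{equation}
Since $|(\log\sigma')'|=|1-2\sigma|\le1$, comparing the integrands shows that
\begin{equation}\label{eq:stable}
e^{-\eta}\le\frac{D(p,q)_{ii}}{D(u,v)_{ii}}\le e^{\eta}
\qquad\text{whenever }\|p-u\|_\infty\le\eta\text{ and }\|q-v\|_\infty\le\eta .
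\end{equation}
These two facts place every chord with an endpoint in $S_\delta$ close to one of a few subspaces.

\begin{lemma}\label{lem:chords}
Let $\eta\in(0,1)$ and $\tau:=\log\frac1{\eta\delta}$. There is a family of at most
\[
L:=\Big(1+\frac{4\tau}\eta\Big)^{2r}\Big(1+\frac{2n}r\Big)^{6r}\prod_{j=b+1}^{d-1}\Big(1+\frac{M_j}r\Big)^{6r}
\]
linear subspaces, each of dimension at most $2r+1$, such that for every $h\in\range(G)-S_\delta$ one of them contains a vector $g$ with $\|h-g\|_2\le2\eta\|h\|_2$.
\end{lemma}

\begin{proof}
Let $\pi$ clip each entry to $[-\tau,\tau]$. It has a cover of $2n$ hyperplanes, so Proposition~\ref{prop:cover} covers the range of $\pi\circ A_d\circ H$ by affine subspaces $E$ of dimension at most $r$. In each section $E\cap[-\tau,\tau]^n$, take a maximal set of points whose mutual sup-norm distances exceed $\eta$. This is an $\eta$-net of the section. It has at most $(1+4\tau/\eta)^r$ points by comparison of volumes in $E$: the balls of radius $\eta/2$ around them are disjoint and lie in one ball of radius $2\tau+\eta/2$. Our family consists of the subspaces
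\[
D(p,q)\,\spn(E-E'),
\]
where $E,E'$ belong to the cover and $p,q$ to their respective nets. It has the stated size and dimensions.

Write $h=\sigma(u)-\sigma(v)$, with $u,v\in\range(A_d\circ H)$ and $\sigma(v)\in[\delta,1-\delta]^n$. As $\sigma(-\tau)=1-\sigma(\tau)\le e^{-\tau}=\eta\delta$, we have $\pi(v)=v$. Replacing $u$ by $\pi(u)$ multiplies each entry of $h$ by a factor in $[1-\eta,1]$. Indeed, nothing changes if $|u_i|\le\tau$; if $u_i<-\tau$, then
\[
1\ge\frac{\sigma(v_i)-\sigma(-\tau)}{\sigma(v_i)-\sigma(u_i)}\ge1-\frac{\sigma(-\tau)}{\sigma(v_i)}\ge1-\eta;
\]
and the case $u_i>\tau$ is symmetric.

Choose $E\ni\pi(u)$ and $E'\ni v$, and points $p,q$ of their nets within $\eta$ of $\pi(u)$ and $v$. Put $g:=D(p,q)(\pi(u)-v)$. By \eqref{eq:slope} and \eqref{eq:stable} for the pair $(\pi(u),v)$, we get $g_i=\lambda_ih_i$ with
\[
1-2\eta\le(1-\eta)e^{-\eta}\le\lambda_i\le e^\eta\le1+2\eta .\qedhere
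\]
\end{proof}

\subsection{Recovery from Gaussian measurements}

Let $A\in\mathbb R^{m\times n}$ have independent $N(0,1/m)$ entries. For a fixed linear subspace $V\subseteq\mathbb R^n$ of dimension $s$, with probability at least $1-2e^{-m/128}$,
\begin{equation}\label{eq:gauss}
\big|\|Ag\|_2-\|g\|_2\big|\le\Big(\sqrt{\frac sm}+\frac18\Big)\|g\|_2\qquad\text{for all }g\in V .
\end{equation}
This is the Gaussian singular value bound \cite[Corollary~5.35]{vershynin} with $t=\sqrt m/8$. When $s>m$, the lower bound on $\|Ag\|_2$ is vacuous and the upper bound follows by transposition.

\begin{theorem}[{\cite[Theorem~3.7]{spy}}]\label{thm:main}
With $G$, $S_\delta$, $r=k_b$ and $A$ as above, suppose that $m\ge6000\,r\Lambda$, where
\[
\Lambda:=1+\sum_{j=b+1}^{d-1}\log\Big(1+\frac{M_j}r\Big)+\log\frac nr+\log\Big(1+\log\frac1\delta\Big).
\]
Then, on an event of probability at least $1-3e^{-m/256}$,
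\begin{equation}\label{eq:recovery}
\|\hat x-x_0\|_2\le\|x_0-\bar x\|_2+4\|A(x_0-\bar x)\|_2+4\|\xi\|_2+2\sqrt\varepsilon
\end{equation}
simultaneously for all $x_0\in\mathbb R^n$, $\bar x\in S_\delta$, $\xi\in\mathbb R^m$, $\varepsilon\ge0$ and $\hat x\in\range(G)$ that satisfy
\[
\|A\hat x-y\|_2^2\le\inf_{x\in\range(G)}\|Ax-y\|_2^2+\varepsilon,\qquad y:=Ax_0+\xi .
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:chords} with $\eta:=\frac1{20}\sqrt{r/n}$. From $\tau\le(1+\log\frac1\delta)/\eta$ we get $1+4\tau/\eta\le2000\,\frac nr(1+\log\frac1\delta)$. Also $1+2n/r\le3n/r$, and $2\log2000+6\log3<22$. Therefore
\[
\log L\le22\,r\Lambda\le m/256 .
\]
By a union bound, \eqref{eq:gauss} holds for every subspace of the family and for $\mathbb R^n$, except with probability at most $2(L+1)e^{-m/128}\le3e^{-m/256}$. We work on this event.

As $m\ge64(2r+1)$, the factor in \eqref{eq:gauss} is at most $\frac14$ on the family, and $\|A\|_{\mathrm{op}}\le\frac98+\sqrt{n/m}\le\frac54\sqrt{n/r}$. For $h\in\range(G)-S_\delta$ and $g$ as in the lemma, it follows that
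\begin{align*}
\big|\|Ah\|_2-\|h\|_2\big|
&\le\tfrac14\|g\|_2+\big(\|A\|_{\mathrm{op}}+1\big)\|h-g\|_2\\
&\le\tfrac14\|h\|_2+2\eta\big(\|A\|_{\mathrm{op}}+\tfrac54\big)\|h\|_2\le\tfrac12\|h\|_2 .
\end{align*}
Take $h=\hat x-\bar x$. Since $\|A\hat x-y\|_2\le\|A\bar x-y\|_2+\sqrt\varepsilon$,
\[
\|h\|_2\le2\|Ah\|_2\le4\|A\bar x-y\|_2+2\sqrt\varepsilon\le4\|A(x_0-\bar x)\|_2+4\|\xi\|_2+2\sqrt\varepsilon ,
\]
and the triangle inequality gives \eqref{eq:recovery}.
\end{proof}

This completes the proof of the main theorem. We add a complement, which is proved in the appendix and is not used above. The authors of \cite{spy} ask whether the saturation level can be avoided, and observe that no piecewise-linear function with finitely many pieces matches all increments of $\sigma$ in relative error. Diagonal rescalings of subspaces do not face this obstacle.

\begin{proposition}\label{prop:all}
Suppose that
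\[
m\ge Cr\Big(1+\sum_{j=b+1}^{d-1}\log\Big(1+\frac{M_j}r\Big)+\log n\Big).
\]
Then, with probability at least $1-3e^{-m/256}$, every $h\in\range(G)-\range(G)$ satisfies $\frac12\|h\|_2\le\|Ah\|_2\le\frac32\|h\|_2$, and the guarantee \eqref{eq:recovery} extends to all $\bar x\in\range(G)$.
\end{proposition}

\section*{Conclusion}

The recovery theorem follows from two properties of the sigmoid: $\log\sigma'$ is Lipschitz, and the tails decay exponentially. The first allows the slopes to be read off a net, and the second keeps the net small. Proposition~\ref{prop:all} removes the saturation level at the price of $\log n$ in place of $\log(n/r)$, which is only a constant factor when $r\le\sqrt n$. We do not know whether $\log(n/r)$ suffices for all chords and all $r$.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:relu}]
Here $r=k$, and the coordinate hyperplanes cover the ReLU, so we may take $M_j=k_j$. Using $\log(1+k_j/k)\le1+\log(k_j/k)$ and $\log(K/k)\ge1$, we find
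\[
\Lambda\le d+d\log\frac Kk+\log\Big(1+\log\frac1\delta\Big)\le2d\log\frac Kk+\log\Big(1+\log\frac1\delta\Big).
\]
Theorem~\ref{thm:main} with $\bar x=x_0$ gives the claim with $C=12000$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Keep $\eta=\frac1{20}\sqrt{r/n}$, and let \emph{few} mean at most $(2n)^{Cr}$. Cover $\range(A_d\circ H)$ by Proposition~\ref{prop:cover}, with $M_d=0$, and fix two subspaces $E,E'$ of the cover. It suffices to find few linear subspaces of dimension at most $2r+1$ such that each $h=\sigma(u)-\sigma(v)$, with $(u,v)\in E\times E'$, is within $2\eta\|h\|_2$ of one of them. The total over all pairs $E,E'$ is then at most $e^{m/256}$, and the proof of Theorem~\ref{thm:main} applies from the union bound onward. By Lemma~\ref{lem:signs}, any $Cn^4$ affine functions on $E\times E'$ have few sign classes.

\emph{Reduction to a rescaled subspace.}
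In this step, operations on vectors are entrywise. Let $w$ be $u-v$ clipped to $[-1,1]$, and let $\psi(t):=(1-e^{-t})/\min(1,t)$ for $t>0$, with $\psi(0):=1$. The identities $\sigma(t)-\sigma(t')=\sigma(t)\sigma(-t')(1-e^{t'-t})$ and $\sigma(t)=e^{(t-|t|)/2}\sigma(|t|)$ give
\[
h=e^a\theta w,\qquad a:=\tfrac12\big(|u-v|-|u|-|v|\big),\qquad\theta:=\sigma(|u|)\,\sigma(|v|)\,\psi(|u-v|).
\]
The functions $\sigma(|t|)$ and $\psi(|t|)$ take values in $[\frac12,1]$ and have at most four intervals of monotonicity. Hence $C/\eta$ thresholds, including $0$ and $\pm1$, divide the line into intervals on which each of them varies by a factor of at most $(1+\eta/2)^{1/3}$. Comparing every $u_i$, $v_i$ and $u_i-v_i$ with these thresholds splits $E\times E'$ into few classes. On each class, $a$ and $w$ are affine, and each $\theta_i$ varies by a factor of at most $1+\eta/2$.

Fix a class and one value $\theta^0$ of $\theta$ on it. The vectors $\theta^0w$ from this class span a subspace $W$ of dimension $s\le2r+1$, and $g:=e^a\theta^0w$ satisfies $\|h-g\|_2\le\frac\eta2\|h\|_2$. If $s=0$, then $h=0$, so assume $s\ge1$.

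\emph{Counting the rescalings.}
We use the classical choice of a submatrix of maximal volume (see \cite{maxvol}). Let the columns of $B\in\mathbb R^{n\times s}$ be a fixed basis of $W$, and put $P:=\diag(e^a)B$. Choose a set $I$ of $s$ rows that maximizes $|\det P_I|$, and put $Q:=PP_I^{-1}$, with columns indexed by $I$. Then
\[
g=Qg_I,\qquad Q_{ij}=(BB_I^{-1})_{ij}\,e^{a_i-a_j},\qquad|Q_{ij}|\le1,
\]
where the inequality follows from Cramer's rule and maximality. Round each entry of $Q$ toward zero to a multiple of $\eta/n$, and call the result $\tilde Q$. Since $\|Q-\tilde Q\|_{\mathrm{op}}\le\eta$,
\[
\|h-\tilde Qg_I\|_2\le\tfrac\eta2\|h\|_2+\eta\|g\|_2\le2\eta\|h\|_2 .
\]
There are at most $n^s$ choices of $I$. Given the class and $I$, the matrix $\tilde Q$ is determined by comparing each affine function $a_i-a_j$ with at most $n/\eta$ constants. So few matrices $\tilde Q$ occur, and their column spaces are the required subspaces.
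\end{proof}

\end{document}
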